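\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Gr}{\operatorname{Gr}^{\circ}}
\newcommand{\n}{\noindent}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\mb}{\mathbf{1}}
\newcommand{\lm}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ch}{\mathcal{DH}}
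\newcommand{\cl}{\mathcal{CL}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\hk}{\mathcal{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cy}{\mathcal{Y}}

\begin{document}

\title[Boson-fermion correspondence and the Sato Grassmannian]{The categorical boson-fermion correspondence and the Sato Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact functors which lift the first annihilation operator to Tian's categorical Fock space.
All of them are complexes of fermion bilinears, and they are parametrized by the generic part of the Sato Grassmannian modulo a torus.
The Heisenberg relation singles out one curve in this space, which comes from Hecke algebras.
In the other direction, we show that the Heisenberg category contains the entire charge zero part of the Clifford category.
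Its Grothendieck group has uncountable rank, which disproves a conjecture of Tian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The boson-fermion correspondence identifies the ring of symmetric functions with a space of semi-infinite wedges.
Each boson becomes an infinite sum of products of two fermions, and each fermion becomes an infinite series in the bosons.
The best known application is Sato's description of the solutions of the KP hierarchy as points of an infinite dimensional Grassmannian \cite{Sa, MJD}.
Igor Frenkel proposed the correspondence as the starting point for a categorification of conformal field theory, see the introduction of \cite{Go}.

Tian \cite{T1, T2} lifted the Fock space to the homotopy category $\cb$ of projective modules over an algebra $F$ whose quiver is Young's lattice.
In characteristic zero, $F$ is Morita equivalent to the algebra of finite sets and injections.
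His Heisenberg category $\ch$ is generated by an induction bimodule $P$ and a restriction bimodule $Q$.
His Clifford category is generated by bimodules $T(i)$, $i\in\Z$, which come from contact topology.
He proved by a direct computation that $Q$ is an infinite complex built from the identity and the bilinears $E_i=T(2i)T(2i-1)$, with coefficients $1/(j-i)!$ in the differential.
He conjectured that the Grothendieck ring of $\ch$ is the Heisenberg algebra.

In this paper we find every categorical bosonization on $\cb$, and we invert each of them.

On the bosonic side, we call an exact endofunctor of $F$-modules a {\em boson} if it acts on the indecomposable projectives $V_\mu$ by removing a box in all possible ways.
No natural transformations are part of the definition, and the ground field $\K$ is arbitrary.
To a subspace $W\subset\K((x))$ we attach the functor
$$Q_W=\ker\Big(\prod_{i\in\Z}E_i\longrightarrow \big(\K((x))/W\big)\ot\mb\Big),$$
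where $E_i$ maps to the line spanned by $x^i$.
Our first main result says that $W\mapsto Q_W$ induces a bijection
$$\left\{\begin{array}{c}\text{points of the Sato Grassmannian with}\\ \text{all Pl\"ucker coordinates nonzero}\end{array}\right\}\Big/\text{torus}
\ \longleftrightarrow\ \{\text{bosons}\}/\cong,$$
see Theorem \ref{thm class}.
Thus every boson is bilinear in the fermions, and its structure constants are ratios of Schur coefficients of a KP tau function.
In this sense the KP hierarchy is the condition for removing a box to be a functor.

Every boson $Q$ has a left adjoint $P$ which adds a box.
Our second main result determines when the Heisenberg relation $QP\cong PQ\oplus\mb$ holds as an isomorphism of functors.
Up to the torus, this happens exactly for $W=f_q(x)^{-1}\K[x^{-1}]$, where $f_q$ is a $q$-exponential series, see Theorem \ref{thm hecke}.
The relation forces an action of the Hecke algebra on $Q^n$.
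Tian's functor is the case $f_1=e^x$, and this explains his factorials.

On the fermionic side, no infinite series are needed.
Our third main result is that each $E_i$ is a direct summand of an extension of $\mb$ by $Q$, and that the Heisenberg category of any boson contains all words of charge zero in the $T(i)$, see Theorem \ref{thm ferm}.
This has no analogue for the algebras, since $[E_i]$ is an idempotent and the Heisenberg algebra is a domain.
For Tian's $Q$ we find a pencil of morphisms $\vartheta-z\iota$ in $\ch$ with
$$\Cone(\vartheta-z\iota)\cong
\begin{cases}\mb & \text{if } z\notin\Z,\\ T(2z)T(2z-1)\oplus T(2z-1)T(2z) & \text{if } z\in\Z,\end{cases}$$
see Theorem \ref{thm pencil}.
So the Clifford relation is a degeneration in a family of bosonic complexes.
We use the pencil to prove that $K_0(\ch)$ has uncountable rank, see Theorem \ref{thm K0}.
In particular Tian's conjecture is false.

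\vspace{.2cm}
\n{\bf Comparison with other works.}
The idea of writing $Q$ as a two-term complex of bilinears is due to Tian, and the functors $Q_W$ generalize his complex.
The description of FI-modules by Young's lattice goes back to Sam and Snowden \cite{SS}.
The finite truncations of $F$ are higher Auslander algebras, which describe Fukaya categories of symmetric products of disks \cite{DJL}.

Khovanov \cite{Kh} categorified the Heisenberg algebra using symmetric groups, and Licata and Savage \cite{LS} gave the Hecke deformation.
Theorem \ref{thm hecke} shows that on $\cb$ the Heisenberg relation has no further deformation.
Its proof follows an idea of Kazhdan and Wenzl \cite{KW}, who recovered Hecke algebras from fusion rules.
Brundan, Savage and Webster \cite{BSW} proved that the Grothendieck ring of Khovanov's category is the Heisenberg algebra, in contrast with Theorem \ref{thm K0}.

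Frenkel, Penkov and Serganova \cite{FPS}, Cautis and Sussan \cite{CS}, and Gonz\'alez \cite{Go} lifted the fermions to unbounded complexes of bosonic functors.
The complexes in Theorem \ref{thm ferm} are finite, and the price is that they only give words of charge zero.
Categorical Clifford relations also occur for derived Grassmannians \cite{JZ}.
We are not aware of an earlier appearance of the Sato Grassmannian as a moduli space of functors.

\vspace{.2cm}
\n{\em Convention:} Functors are $\K$-linear, and modules are left modules.
References to \cite{T2} use the numbering of the first arXiv version.

\section{The Fock space}

\subsection{The algebra $F$}
Let $\Gamma$ be the quiver whose vertices are the partitions, with an arrow $\lm\ra\mu$ if $\mu$ is obtained from $\lm$ by adding a box.
The {\em label} of the box in row $r$ and column $c$ is $c-r+1$.
We write $\mu=\lm+j$ and $\lm=\mu-j$ if the added box has label $j$.
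We write $\lm\prec\mu$ if $\lm\subset\mu$ and $\mu/\lm$ has at most one box in each column.

Let $\ov{\lm}$ be the dual partition, and put
$$s_k(\lm)=k-\ov{\lm}_k,\qquad S(\lm)=\{s_1(\lm)<s_2(\lm)<\cdots\}.$$
The sets $S(\lm)$ are exactly those obtained from $\Z_{>0}$ by exchanging finitely many elements.
Adding a box with label $j$ replaces $j$ by $j-1$.
Hence $j$ is addable to $\lm$ if and only if $j\in S(\lm)$ and $j-1\notin S(\lm)$, while $i$ is removable if and only if $i-1\in S(\lm)$ and $i\notin S(\lm)$.
Moreover, $\lm\prec\mu$ if and only if $s_k(\lm)-s_k(\mu)\in\{0,1\}$ for all $k$.

Let $\Gamma_n$ be the vector space spanned by the paths of length $n$, and let $\ot$ denote concatenation of paths.
When the starting point is understood, we denote a path by its sequence of labels.
A path $(i,j)$ is a {\em horizontal domino} if $j=i+1$, and a {\em vertical domino} if $j=i-1$.
Otherwise $(j,i)$ is also a path, and the two form a {\em square}.
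Let $\Rel\subset\Gamma_2$ be spanned by the vertical dominoes and the differences $(i,j)-(j,i)$ in squares.

\begin{defn}[{\cite[Definition 2.6]{T2}}]
The algebra $F$ is the path algebra of $\Gamma$ modulo the ideal generated by $\Rel$.
\end{defn}

Let $e_\lm$, $V_\lm=Fe_\lm$ and $L_\lm$ be the idempotent, the projective module and the simple module at $\lm$.
Any two paths from $\lm$ to $\mu$ are related by exchanges in squares, and one of them contains a vertical domino exactly when $\lm\not\prec\mu$.
So $\Hom(V_\lm,V_\mu)=e_\lm V_\mu$ is spanned by one element $r_{\lm\mu}$ if $\lm\prec\mu$, and is zero otherwise.
We have $r_{\mu\eta}\circ r_{\lm\mu}=r_{\lm\eta}$, where the right side is zero if $\lm\not\prec\eta$.

Let $\cp$ be the category of finite dimensional projective modules, and let $\cb$ be its bounded homotopy category.
We identify an $F$-bimodule $M$ with the right exact functor $M\ot_F-$, which is determined by its restriction to $\cp$.
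We write $MN$ for $M\ot_FN$, and $\mb$ for the bimodule $F$.

\subsection{Bosons}
\begin{defn}
A {\em boson} is an exact endofunctor $Q$ of the category of finite dimensional $F$-modules such that
\begin{equation}\label{eq boson}
QV_\mu\cong\bigoplus_{\lm\ra\mu}V_\lm\qquad\text{for all }\mu.
\end{equation}
\end{defn}

In characteristic zero, Tian's restriction bimodule is a boson by \cite[Proposition 2.9, Lemmas 3.2 and 3.4]{T2}.

Let $Q$ be any right exact functor with chosen isomorphisms (\ref{eq boson}).
For $\ka\ra\lm\ra\mu$ and $\lm'\ra\mu$, the component of $Q(r_{\lm\mu})$ from $V_\ka$ to $V_{\lm'}$ has the form $c_{\lm'}r_{\ka\lm'}$.
Define the {\em matrix} $R\in\End(\Gamma_2)$ of $Q$ by
$$R(\ka\ra\lm\ra\mu)=\sum_{\ka\ra\lm'\ra\mu}c_{\lm'}\,(\ka\ra\lm'\ra\mu).$$
It is a scalar on each domino.
On a square we write
\begin{equation}\label{eq abab}
R(i,j)=a\,(i,j)+b\,(j,i),\qquad R(j,i)=b'\,(i,j)+a'\,(j,i).
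\end{equation}
If $bb'\ne0$, we call $\chi=aa'/bb'$ the {\em cross ratio} of the square.
It is unchanged when $R$ is multiplied on either side by an invertible diagonal matrix.
The isomorphisms (\ref{eq boson}) are unique up to rescaling the summands, so the cross ratios are invariants of $Q$.
Let $R_k$ denote $R$ acting on the $k$-th and $(k+1)$-th arrows of a path.

\begin{lemma}\label{lem matrix}
(1) An operator $R$ on $\Gamma_2$ which preserves the endpoints of paths is the matrix of a functor $Q$ if and only if
\begin{equation}\label{eq functor}
R_2R_1(\Gamma_1\ot\Rel)\subset\Rel\ot\Gamma_1.
\end{equation}

\n(2) The functor $Q$ is exact if and only if $R$ is invertible.
In this case $QL_\mu\cong\bigoplus_{\lm\ra\mu}L_\lm$, and $Q(\rad V_\mu)$ maps isomorphically onto $\bigoplus_{\lm\ra\mu}\rad V_\lm$.
\end{lemma}
\begin{proof}
The images under $Q$ of composites of two arrows are given by $R_2R_1$.
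Here an output path $\ka\ra\nu\ra\lm\ra\mu$ stands for the map $r_{\nu\lm}\circ r_{\ka\nu}$ into the summand $V_\lm$ of $QV_\mu$.
A combination of such maps vanishes exactly when it lies in $\Rel\ot\Gamma_1$.
This gives (1).

The module $QL_\mu$ is the cokernel of $\bigoplus_{\lm\ra\mu}QV_\lm\ra QV_\mu$.
The image of this map lies in the radical.
It equals the radical if and only if $R$ is invertible on the paths ending at $\mu$.
Define an operator $\partial$ on the Grothendieck group by $\partial[L_\mu]=\sum_{\lm\ra\mu}[L_\lm]$.
Pieri's rule and the identity $h_1h_m=h_mh_1$ give
$$\#\{\lm~|~\ka\prec\lm\ra\mu\}=\#\{\nu~|~\ka\ra\nu\prec\mu\},$$
that is, $[QV_\mu]=\partial[V_\mu]$.
If $Q$ is exact, then $[QL_\mu]=\partial[L_\mu]$ because the $[V_\mu]$ form a basis.
So the image is the radical, and $R$ is invertible.

Conversely, suppose that $R$ is invertible.
Then $[QL_\mu]=\partial[L_\mu]$, and right exactness gives $\dim QN\le\dim\partial[N]$ for every $N$.
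For an exact sequence $0\ra K\ra V\ra N\ra0$ with $V$ projective, we get
$$\dim QV\le\dim QK+\dim QN\le\dim\partial[V]=\dim QV.$$
Thus $QK\ra QV$ is injective, and $Q$ is exact.
\end{proof}

Let $M$ be a bimodule such that each $e_\lm M$ is a finitely generated projective right module.
Then $M$ has a left adjoint $M^\vee$, with $M^\vee V_\lm=\Hom_{F^{op}}(e_\lm M,F)$.
The operation $M\mapsto M^\vee$ is contravariant and exact.

\begin{lemma}\label{lem adj}
A boson $Q$ satisfies $e_\lm Q\cong\bigoplus_{\lm\ra\mu}e_\mu F$.
Its left adjoint $P=Q^\vee$ satisfies $PV_\lm\cong\bigoplus_{\lm\ra\mu}V_\mu$.
\end{lemma}
\begin{proof}
The generators of the summands $V_\lm\subset QV_\mu$ define a natural map
$\bigoplus_{\lm\ra\mu}\Hom(V_\mu,N)\ra e_\lm QN$.
Both sides are exact in $N$, and the map is bijective for simple $N$ by Lemma \ref{lem matrix}.
\end{proof}

\subsection{The fermion bilinears}
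Let $\cp_i\subset\cp$ be the additive subcategory generated by the $V_\nu$ with $i\in S(\nu)$.

\begin{lemma}\label{lem E}
The inclusion $\cp_i\subset\cp$ has a right adjoint $E_i$, given by
$$E_iV_\mu=\begin{cases}V_\mu&\text{if } i\in S(\mu),\\ V_{\mu-i}&\text{if $i$ is removable from }\mu,\\ 0&\text{otherwise.}\end{cases}$$
The counit $u_i:E_i\ra\mb$ is the identity in the first case, and $r_{\mu-i,\mu}$ in the second.
\end{lemma}
\begin{proof}
Let $i=s_k(\nu)$ and $i\notin S(\mu)$.
We must show that $\nu\prec\mu$ if and only if $i$ is removable and $\nu\prec\mu-i$.
If $\nu\prec\mu$, then $s_k(\mu)=i-1$, so $i$ is removable and $\nu\prec\mu-i$.
If $\nu\prec\mu-i$, then $s_k(\mu-i)=i$ because $i-1\notin S(\mu-i)$.
Hence $\nu\prec\mu$.
\end{proof}

Suppose that $\K$ has characteristic zero.
Tian's bimodules $T(a)$ are defined over a DG algebra which is graded by charge.
The even ones lower the charge by one, and the odd ones raise it by one.
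The derived category of bimodules over the charge zero part is monoidally equivalent to $D(F^e)$, see \cite[Section 5]{T2}.
The projective indexed by the sequence $2S(\lm)$ corresponds to $V_\lm$.
We call a word in the $T(a)$ {\em neutral} if it has equally many even and odd letters, and we view its charge zero component as an object of $D(F^e)$.

\begin{prop}\label{prop ET}
There is an isomorphism $E_i\cong T(2i)T(2i-1)$ which identifies $u_i$ with Tian's map $u_i$.
\end{prop}
\begin{proof}
The values of $T(2i)T(2i-1)$ and of Tian's $u_i$ on the projectives are computed in \cite[Section 5]{T2}, after the heading ``The case of $\ov{Q}$''.
They are the ones listed in Lemma \ref{lem E}.
So $T(2i)T(2i-1)$ is an ordinary bimodule, it maps $\cp$ to $\cp_i$, and $u_i$ has the universal property of the counit.
Adjoints are unique.
\end{proof}

\section{Categorical bosonization}

\subsection{The Sato Grassmannian}
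The big cell of the Sato Grassmannian is the set of subspaces $W\subset\K((x))$ which are complementary to $x\K[[x]]$.
Let $U=\K((x))/W$, and let $v_i\in U$ be the class of $x^i$.
Every element of $U$ is uniquely a series $\sum_{j>0}c_jv_j$.
For $N\ge\lm_1$, the {\em Pl\"ucker coordinate} $\Delta_\lm$ is the determinant formed by the first $N$ coordinates of $v_{s_1(\lm)},\dots,v_{s_N(\lm)}$.
It does not depend on $N$.
We use three elementary facts.

\begin{enumerate}
\item[(P1)] If $\Delta_\lm\ne0$, then every element of $U$ is uniquely a series in the $v_j$ with $j\in S(\lm)$.
For $i\notin S(\lm)$, write $v_i=\sum_{j\in S(\lm)}g_\lm(i,j)v_j$.
Cramer's rule gives $g_\lm(i,j)=\pm\Delta_\eta/\Delta_\lm$, where $S(\eta)$ is obtained from $S(\lm)$ by replacing $j$ with $i$.
\item[(P2)] For a hook $\eta=(m+1,1^n)$, the coordinate $\Delta_\eta$ is $(-1)^m$ times the coefficient of $v_{m+1}$ in $v_{-n}$.
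So the hook coordinates are free parameters on the big cell, and $\Delta_\lm$ is a polynomial in the $\Delta_\eta$ for hooks $\eta\subset\lm$.
\item[(P3)] The torus $\mathbb{T}=(\K^\times)^\Z$ acts by $x^i\mapsto t_ix^i$.
This multiplies $\Delta_\lm$ by $\prod t_j/t_{j-1}$, where $j$ runs over the labels of the boxes of $\lm$.
\end{enumerate}

Let $\Gr$ be the set of $W$ in the big cell with $\Delta_\lm\neq0$ for all $\lm$.
By (P3), each orbit in $\Gr$ contains a point with $\Delta_\lm=1$ for all single rows and single columns $\lm$.
In characteristic zero, the series $\sum\Delta_\lm s_\lm$ in Schur functions are exactly the tau functions of the KP hierarchy with constant term $1$ \cite{Sa, MJD}.

\subsection{The functor $Q_W$}
Let $E=\prod_{i\in\Z}E_i$, so that $EV_\mu=\prod_iE_iV_\mu$.
Since $E_iV_\mu=0$ for $i\ll0$, there is a map of bimodules
$$u:E\ra\K((x))\ot_\K\mb,\qquad (m_i)\mapsto\sum_ix^i\ot u_i(m_i).$$

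\begin{defn}
For any subspace $W\subset\K((x))$, define $Q_W=u^{-1}(W\ot\mb)$.
\end{defn}

\begin{thm}\label{thm class}
Let $\K$ be any field.
For $W\in\Gr$, the functor $Q_W$ is a boson, and there is an exact sequence
\begin{equation}\label{eq ses}
0\ra Q_W\ra\prod_{i\in\Z}E_i\ra U\ot\mb\ra0.
\end{equation}
The map $W\mapsto Q_W$ induces a bijection from $\Gr/\mathbb{T}$ to the set of isomorphism classes of bosons.
\end{thm}

We prepare the proof with three lemmas.
Let $W$ be in the big cell, and suppose that $\Delta_\lm\ne0$.
By (P1), the map $EV_\lm\ra U\ot V_\lm$ is onto.
Its kernel consists of the families with
\begin{equation}\label{eq kernel}
m_j=-\sum_{i\ \mathrm{removable}}g_\lm(i,j)\,r_{\lm-i,\lm}(m_i)\qquad\text{for all }j\in S(\lm).
\end{equation}
So the projection to the factors with removable index identifies $Q_WV_\lm$ with $\bigoplus_iV_{\lm-i}$.

Now fix $\mu$, and assume only that $\Delta_\lm\ne0$ for all $\lm\subsetneq\mu$.
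For $\lm\ra\mu$ consider the composite
\begin{equation}\label{eq comp}
Q_WV_\lm\subset EV_\lm\ra EV_\mu\ra\bigoplus_{\lm'\ra\mu}V_{\lm'}.
\end{equation}
These maps define a matrix $R^W$ on the paths ending at $\mu$.
If $W\in\Gr$, it is the matrix of $Q_W$.

\begin{lemma}\label{lem RW}
Let $\lm=\ka+i$, $\mu=\lm+j$ and $g=g_\lm(i,j)$.

\n(1) If $(i,j)$ is a domino, then $R^W(i,j)=-g\,(i,j)$.
We have $g=\Delta_\mu/\Delta_\lm$ for a horizontal domino, and $g=\Delta_\ka/\Delta_\lm$ for a vertical one.

\n(2) If $(i,j)$ lies in a square, then $R^W(i,j)=-g\,(i,j)+(j,i)$.
With $\lm'=\ka+j$ and $g'=g_{\lm'}(j,i)$, we have
\begin{equation}\label{eq plucker}
1-gg'=\frac{\Delta_\ka\Delta_\mu}{\Delta_\lm\Delta_{\lm'}}.
\end{equation}

\n(3) On the paths ending at $\mu$, the matrix $R^W$ depends only on the $\Delta_\eta$ for hooks $\eta\subset\mu$.
\end{lemma}
\begin{proof}
Take the element of $Q_WV_\lm$ for which $m_i$ is the generator of $V_\ka$, and $m_l=0$ for the other removable labels $l$.
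The labels removable from $\mu$ are $j$ and some of the labels removable from $\lm$.
The map $E_j(r_{\lm\mu})$ is the identity of $V_\lm$, so (\ref{eq kernel}) gives the term $-g\,(i,j)$.
The label $i$ is removable from $\mu$ exactly in the case of a square.
Then $E_i(r_{\lm\mu})=r_{\ka\lm'}$, which gives the term $(j,i)$.
The values of $g$ in (1) follow from Cramer's rule.

For (2), let $[k,l]$ be the determinant $\Delta_\ka$ with $v_i$ and $v_j$ replaced by $v_k$ and $v_l$.
Then
$$\Delta_\ka=[i,j],\quad\Delta_\lm=[i-1,j],\quad\Delta_{\lm'}=[i,j-1],\quad\Delta_\mu=[i-1,j-1].$$
Cramer's rule gives $g=[i-1,i]/\Delta_\lm$ and $g'=[j,j-1]/\Delta_{\lm'}$.
So (\ref{eq plucker}) is the three-term Pl\"ucker relation for $v_{i-1},v_i,v_j,v_{j-1}$.

Finally, the partition $\eta$ in (P1) has at most as many rows and columns as $\mu$.
So (3) follows from (P2).
\end{proof}

A hook is called {\em proper} if it has at least two rows and at least two columns.
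For a proper hook $\mu$, the {\em hook square} is the square ending at $\mu$.
We always label it so that $\mu=\ka+i+j$, with the box $i$ in the first row and the box $j$ in the first column.

\begin{lemma}\label{lem rad}
Let $\lm\ra\mu$ and $\lm'\ra\mu$, and let $\phi:\rad V_\lm\ra V_{\lm'}$ be a nonzero homomorphism.

\n(1) If $\lm=\lm'$, then $\phi$ is a multiple of the inclusion.

\n(2) If $\lm\ne\lm'$, then $\mu$ is a proper hook, and $\lm=\ka+i$, $\lm'=\ka+j$ in the hook square.
\end{lemma}
\begin{proof}
The module $\rad V_\lm$ is generated by the $r_{\ka\lm}$ for $\ka\ra\lm$, and $\phi(r_{\ka\lm})$ is a multiple of $r_{\ka\lm'}$.
Two generators $r_{\ka\lm}$ and $r_{\ka'\lm}$ have the common nonzero multiple $r_{\ka\cap\ka',\lm}$.
So for $\lm=\lm'$ all generators are scaled by the same number.

Suppose that $\lm\ne\lm'$.
Then $\phi$ kills all generators except the one with $\ka=\lm\cap\lm'$.
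Write $\lm=\ka+i$ and $\lm'=\ka+j$.
Let $l\ne i-1$ be removable from $\ka$.
The path $(l,i)$ is a vertical domino or lies in a square.
So $r_{\ka\lm}\circ r_{\ka-l,\ka}$ is zero or is a multiple of another generator, and $\phi$ kills it.
Hence $r_{\ka\lm'}\circ r_{\ka-l,\ka}=0$, which means that $l=j+1$.

Thus each corner of $\ka$ lies directly to the left of the box $i$, or directly above the box $j$.
If $\ka$ has one corner, then it is a single row or a single column, with $i$ added to the first row and $j$ to the first column.
If $\ka$ has two corners, then they have labels $i-1$ and $j+1$.
Addable and removable labels alternate, so $i-1<j+1$ would give $i=j$.
Therefore the upper corner is to the left of $i$, and the lower corner is above $j$.
This forces the upper corner to lie in the first row, and the lower one in the first column.
\end{proof}

\begin{lemma}\label{lem b}
For any boson, the entry $b$ in (\ref{eq abab}) is nonzero on each hook square.
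\end{lemma}
\begin{proof}
Let $l=i+1$ be the label of the next box in the first row.
Starting from $\ka$, the element $y=(i,j,l)-(i,l,j)$ lies in $\Gamma_1\ot\Rel$.
Suppose that $b=0$.
Since $(i,l)$ is a domino, $R_1y$ is a combination of $(i,j,l)$ and $(i,l,j)$.
The same is then true of $R_2R_1y$, which is nonzero because $R$ is invertible.
But neither $(i,j)$ nor the horizontal domino $(i,l)$ lies in $\Rel$.
This contradicts (\ref{eq functor}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
\

\n{\bf Step 1: The map is well-defined.}
Let $W\in\Gr$.
We obtained (\ref{eq boson}) and (\ref{eq ses}) in (\ref{eq kernel}).
Lemma \ref{lem RW} shows that $R^W$ is invertible, since its determinant on a square is $gg'-1$.
So $Q_W$ is a boson by Lemma \ref{lem matrix}.
For $t\in\mathbb{T}$, the automorphism of $E$ which is $t_i$ on $E_i$ maps $Q_W$ onto $Q_{tW}$.

\vspace{.1cm}
\n{\bf Step 2: Injectivity.}
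The cross ratio of $Q_W$ on a square is $\chi=gg'$.
Normalize $W$ so that $\Delta=1$ on single rows and columns.
By (\ref{eq plucker}), the cross ratios of the hook squares determine $\Delta_\mu$ for all hooks $\mu$, by induction on $|\mu|$.
So they determine $W$ by (P2).

\vspace{.1cm}
\n{\bf Step 3: Surjectivity.}
Let $Q$ be a boson with matrix $R$.
We treat the partitions $\mu$ one at a time, in order of size.
At $\mu$ we rescale the summands of $QV_\mu$, and we choose $\Delta_\mu$ if $\mu$ is a hook.
We will do this so that
$$(*)\qquad \Delta_\mu\ne0,\quad\text{and}\quad R=R^W\text{ on the paths ending at }\mu.$$
By (P2) and Lemma \ref{lem RW}(3), later choices do not affect $(*)$.
In the end we obtain $W\in\Gr$ with $Q\cong Q_W$.
We choose $\Delta_\mu=1$ for single rows and columns.
There is nothing else to do if $|\mu|\le1$.

Suppose that $(*)$ holds for all partitions strictly contained in $\mu$.
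If $\mu$ is a proper hook, we choose $\Delta_\mu$ as follows.
Use the notation of Lemma \ref{lem RW} for the hook square.
Replacing $j$ by $i$ in $S(\lm)$ gives $\Z_{>0}$, so $g=\pm1/\Delta_\lm$ is nonzero and independent of $\Delta_\mu$.
By (\ref{eq plucker}), $g'$ takes every value in $\K$ as $\Delta_\mu$ runs over $\K$.
Using Lemma \ref{lem b}, choose $\Delta_\mu$ so that
\begin{equation}\label{eq choice}
g'=-a'/b.
\end{equation}

We now compare $R$ and $R^W$ for arbitrary $\mu$.
The module $\rad V_\mu$ has a presentation by projectives $V_\nu$ with $\nu\subsetneq\mu$, and $Q$ agrees with $Q_W$ on these.
Since $E$ is a functor, the maps (\ref{eq comp}) respect the relations of the presentation.
So they factor through $Q(\rad V_\mu)$, which is $\bigoplus_{\lm\ra\mu}\rad V_\lm$ by Lemma \ref{lem matrix}.
We obtain a homomorphism
$$\phi:\bigoplus_{\lm\ra\mu}\rad V_\lm\ra\bigoplus_{\lm\ra\mu}V_\lm\qquad\text{such that}\qquad R^W=\phi R.$$
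In the last equation a path $\ka\ra\lm\ra\mu$ stands for the generator $r_{\ka\lm}$ of $\rad V_\lm$.

By Lemma \ref{lem rad}, the diagonal components of $\phi$ are scalars $\phi_\lm$.
The other components vanish, except that for a proper hook we may have $\phi(i,j)=\phi_\lm(i,j)+\phi'(j,i)$.
In this case, the coefficients of $(j,i)$ in $R^W(i,j)$ and $R^W(j,i)$ give
$$(1,-g')=\phi_{\lm'}(b,a')+\phi'(a,b').$$
The left side is a multiple of $(b,a')$ by (\ref{eq choice}).
The vectors $(b,a')$ and $(a,b')$ are independent because $R$ is invertible.
So $\phi'=0$, and $\phi$ is diagonal in all cases.

Each $\phi_\lm$ is nonzero, because some path through $\lm$ occurs in the image of $R^W$.
Indeed, if $\mu$ is not a rectangle, then $\lm$ lies in a square, whose off-diagonal entries are $1$.
If $\mu$ is a rectangle with at least two rows, its vertical domino has the entry $-\Delta_\ka/\Delta_\lm\ne0$.
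If $\mu$ is a single row, the entry is $-1$.
So we can rescale the summands of $QV_\mu$ by the $\phi_\lm$, and then $R=R^W$ on the paths ending at $\mu$.

In particular $R^W$ is invertible on these paths.
If $\mu$ is not a rectangle, then $\Delta_\mu\ne0$ by (\ref{eq plucker}).
If $\mu$ is a rectangle with at least two columns, its horizontal domino gives $\Delta_\mu\ne0$.
For a single column we chose $\Delta_\mu=1$.
This proves $(*)$.
\end{proof}

\begin{cor}\label{cor cross}
All entries $a,a',b,b'$ of the matrix of a boson are nonzero.
Two bosons are isomorphic if and only if they have the same cross ratios on the hook squares.
\end{cor}
\begin{proof}
This follows from Theorem \ref{thm class}, (P1) and Step 2.
\end{proof}

\begin{cor}
A boson exists if and only if $\K$ is infinite.
\end{cor}
\begin{proof}
If $W\in\Gr$, the first two coordinates of the vectors $v_i$, $i\le2$, give infinitely many distinct points of $\mathbb{P}^1(\K)$.
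Conversely, given distinct $c_i\in\K$, take $v_i=\sum_{j>0}v_j/(c_j-c_i)$ for $i\le0$.
Up to sign, the $\Delta_\lm$ are minors of a Cauchy matrix, so they are nonzero.
\end{proof}

In particular there is no boson over $\mathbb{F}_2$, the ground field of \cite{T1}.

\section{The Heisenberg relation}
For $q\in\K^\times$, let $[n]=1+q+\dots+q^{n-1}$.
We call $q$ {\em admissible} if $[n]\ne0$ for all $n\ge1$.
For such $q$, define
$$f_q(x)=\sum_{n\ge0}\frac{x^n}{[n]!},\qquad W_q=f_q(x)^{-1}\,\K[x^{-1}].$$
Multiplication by $f_q$ identifies $U$ with $\K((x))/\K[x^{-1}]$, and sends $v_i$ to $\sum_{j>0}x^j/[j-i]!$.
Here $1/[n]!=0$ for $n<0$.
The Jacobi--Trudi identity and \cite[I.3, Example 2]{Mac} give
$$\Delta_\lm(W_q)=\det\Big(\frac1{[\ov{\lm}_k-k+j]!}\Big)_{j,k}=q^{\sum_k\binom{\lm_k}{2}}\prod_{h}[h]^{-1},$$
where $h$ runs over the hook lengths of $\lm$.
So $W_q\in\Gr$.
By (\ref{eq plucker}), the cross ratio of $Q_{W_q}$ on a hook square with $d=i-j$ satisfies
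\begin{equation}\label{eq qcross}
1-\chi=\frac{[d]^2}{[d-1][d+1]}.
\end{equation}

\begin{thm}\label{thm hecke}
Let $\K$ be algebraically closed, and let $Q$ be a boson with left adjoint $P$.
The following are equivalent:

\n(1) $QP\cong PQ\oplus\mb$;

\n(2) $Q^2$ has an endomorphism which is not a scalar;

\n(3) $Q\cong Q_{W_q}$ for some admissible $q$.

\n The parameter $q$ is unique up to inversion.
\end{thm}

Let $\hk_n$ be the Hecke algebra, with generators $\sigma_1,\dots,\sigma_{n-1}$, the braid relations, and $(\sigma_k-q)(\sigma_k+1)=0$.
We recall the facts we need, see \cite{Ho} and \cite[Chapter 3]{Mat}.
The algebra $\hk_n$ is semisimple if and only if $[n]!\ne0$.
Let $q$ be admissible, and put $\alpha_d=q^d/[d]$ and $\alpha_{-d}=-1/[d]$ for $d>0$.
Define $\sigma\in\End(\Gamma_2)$ by
\begin{equation}\label{eq semi}
\sigma(i,j)=\alpha_{j-i}\,(i,j)+(q-\alpha_{j-i})\,(j,i),
\end{equation}
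where the second term is omitted for dominoes.
This is the transpose of Hoefsmit's seminormal form.
The operators $\sigma_k$ satisfy the Hecke relations on paths.
The paths from $\emptyset$ to $\mu$, for $|\mu|=n$, span the irreducible $\hk_n$-modules.
On a square with $d=|i-j|$, the operator $\sigma$ has $aa'=-q^d/[d]^2$ and $aa'-bb'=-q$.
So its cross ratio satisfies (\ref{eq qcross}).
Finally, the Mackey map
\begin{equation}\label{eq mackey}
(\hk_n\ot_{\hk_{n-1}}\hk_n)\oplus\hk_n\ra\hk_{n+1},\qquad(h\ot h',h'')\mapsto h\sigma_nh'+h'',
\end{equation}
is an isomorphism of $\hk_n$-bimodules, where the first summand is omitted for $n=0$.

\begin{lemma}\label{lem end}
The endomorphisms of $Q^n$ are the operators $\tau$ on $\Gamma_n$ which preserve endpoints and satisfy
\begin{equation}\label{eq natural}
(1\ot\tau)R_1\cdots R_n=R_1\cdots R_n(\tau\ot1)\qquad\text{on }\Gamma_{n+1}.
\end{equation}
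Such an operator is determined by its restriction to the paths starting at $\emptyset$.
\end{lemma}
\begin{proof}
The module $Q^nV_\mu$ has one summand $V_\ka$ for each path of length $n$ from some $\ka$ to $\mu$.
All these $\ka$ have the same size, so an endomorphism is a scalar matrix.
The functor $Q^n$ acts on arrows by $R_1\cdots R_n$, and (\ref{eq natural}) is naturality.
Since $R$ is invertible, (\ref{eq natural}) determines $\tau$ on the paths starting at $\lm$ from $\tau$ on the paths starting at any $\ka\ra\lm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hecke}]
\

\n{\bf The implication (1) $\Rightarrow$ (2).}
Adjunction gives $\End(Q^2)\cong\Hom(PQ,QP)$.
By (1), this space is $\End(PQ)\oplus\Hom(PQ,\mb)$, which contains the identity and the counit.

\vspace{.1cm}
\n{\bf The implication (2) $\Rightarrow$ (3).}
Let $X^\mu$ be the span of the paths from $\emptyset$ to $\mu$.
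By Lemma \ref{lem end}, $\End(Q^2)$ embeds in $\K\times\K$.
So it contains an idempotent $\pi$ which is $0$ on $X^{(2)}$ and $1$ on $X^{(1^2)}$.
It gives endomorphisms $\pi_1,\pi_2$ of $Q^3$, which are conjugate under $R_1R_2$ by (\ref{eq natural}).
Both are $0$ on $X^{(3)}$, and both are $1$ on $X^{(1^3)}$.
On the plane $X^{(2,1)}$ they have rank one, and $R_1$ commutes with $\pi_1$.
Therefore on this plane
$$c:=\operatorname{tr}(\pi_1\pi_2)=\operatorname{tr}(\pi_1R_2\pi_1R_2^{-1})=\frac{aa'}{aa'-bb'},$$
which is nonzero by Corollary \ref{cor cross}.
The relation
$$\pi_1\pi_2\pi_1-c\pi_1=\pi_2\pi_1\pi_2-c\pi_2$$
holds on all three spaces, and hence in $\End(Q^3)$.
Choose $q$ with $c(1+q)^2=q$.
Then $q\ne0,-1$, and $\sigma=q-(1+q)\pi$ satisfies the quadratic and braid relations.
So $\hk_n$ acts on $Q^n$, and on $X^\mu$ for $|\mu|=n$.
The restriction of $X^\mu$ to $\hk_{n-1}$ is $\bigoplus_{\lm\ra\mu}X^\lm$.

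We claim that for each $n$ the modules $X^\lm$, $|\lm|=n$, are irreducible and pairwise non-isomorphic.
This is clear for $n\le2$.
Assume it up to $n$, and let $|\mu|=n+1$.
On $X^\mu$, both $R_1\cdots R_n$ and $\sigma_1\cdots\sigma_n$ conjugate $\sigma_k$ to $\sigma_{k+1}$ for $k<n$.
By Schur's lemma,
$$R_1\cdots R_n=\sigma_1\cdots\sigma_nD_{n+1},$$
where $D_{n+1}$ multiplies each path by a nonzero scalar which depends only on its last arrow.
Comparing with the same equation for $n-1$, we get
\begin{equation}\label{eq gauge}
R_n=D_n^{-1}\sigma_nD_{n+1}.
\end{equation}
By Corollary \ref{cor cross}, $\sigma$ has nonzero off-diagonal entries on every square ending at $\mu$.
A submodule of $X^\mu$ is a sum of some of the $X^\lm$, and any two of the $\lm$ lie in such a square.
So $X^\mu$ is irreducible.
A partition of size at least $3$ is determined by the set of $\lm$ with $\lm\ra\mu$.
The claim follows.

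Since $\sum_{|\mu|=n}(\dim X^\mu)^2=n!$, every $\hk_n$ is semisimple.
So $q$ is admissible.
By induction and the branching rule, $X^\mu$ is the seminormal module for $\mu$.
Its basis of paths agrees with the seminormal basis up to scalars, since both are determined by the successive restrictions.
By (\ref{eq gauge}), $R$ has the same cross ratios as (\ref{eq semi}).
So $Q\cong Q_{W_q}$ by (\ref{eq qcross}) and Corollary \ref{cor cross}.

\vspace{.1cm}
\n{\bf The implication (3) $\Rightarrow$ (1).}
Let $\sigma$ be given by (\ref{eq semi}).
Since $\alpha_d+\alpha_{-d}=q-1$, we have $\ker(\sigma+1)=\Rel$.
The braid relation shows that $R=\sigma$ satisfies (\ref{eq functor}).
So it defines a boson, which is $Q_{W_q}$ by Corollary \ref{cor cross}.
The braid relation also shows that $\tau=\sigma$ satisfies (\ref{eq natural}), so $\sigma\in\End(Q^2)$.
Its mate $PQ\ra QP$ and the unit $\mb\ra QP$ give a map $PQ\oplus\mb\ra QP$.

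It suffices to check that this map is invertible on the projectives.
The additive category generated by the $V_\mu$ with $|\mu|=n$ is semisimple.
It is equivalent to the category of finite dimensional $\hk_n$-modules by $N\mapsto\Hom(V_\emptyset,Q^nN)$.
Under these equivalences $Q$ becomes restriction, so its left adjoint $P$ becomes induction.
The endomorphism $\sigma$ becomes the action of the last generator.
Thus our map becomes the isomorphism (\ref{eq mackey}).

Finally, the numbers (\ref{eq qcross}) are invariant under $q\mapsto q^{-1}$, and the one with $d=2$ determines $q+q^{-1}$.
\end{proof}

We recover the bosonization formula of \cite[Theorem 5.3]{T2}.

\begin{cor}\label{cor tian}
In characteristic zero, Tian's restriction bimodule is $Q_W$ for $W=e^{-x}\K[x^{-1}]$.
\end{cor}
\begin{proof}
Its crossing gives actions of the symmetric groups on the powers of $Q$, and $X^\mu$ is the irreducible representation indexed by $\mu$.
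So $c=1/4$ and $q=1$ in the proof above.
Cross ratios do not change under field extension, so we need not assume that $\K$ is algebraically closed.
\end{proof}

\begin{example}
For this $W$, consider the square from $(1)$ to $(2,1)$, where $i=2$ and $j=0$.
We have $\Delta_{(1)}=1$, $\Delta_{(2)}=\Delta_{(1^2)}=\frac12$ and $\Delta_{(2,1)}=\frac13$.
Then $g=-2$ and $g'=\frac16$, so $R^W(2,0)=2\,(2,0)+(0,2)$.
The coefficients $2$ and $1$ are the ones computed in the example of \cite[Section 5]{T2}.
\end{example}

\section{Categorical fermionization}
In this section $\K$ has characteristic zero.

\subsection{The Clifford category inside the Heisenberg category}
\begin{defn}
For a boson $Q$ with left adjoint $P$, let $\ch(Q)$ be the smallest thick monoidal subcategory of $D(F^e)$ which contains $\mb$, $P$ and $Q$.
Let $\cl_0$ be the thick subcategory generated by the neutral words in the $T(a)$.
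\end{defn}

The category $D(F^e)$ is idempotent complete.
So for Tian's bimodule $Q$, the category $\ch(Q)$ is the Heisenberg category $\ch$ of \cite[Definition 3.5]{T2}.
We use the following relations from \cite[Propositions 4.8, 4.9 and 4.12]{T2}.
\begin{enumerate}
\item[(C1)] If $|a-b|>1$, then $T(a)T(b)$ is a shift of $T(b)T(a)$.
\item[(C2)] If $|a-b|=1$, there is an exact triangle whose vertices are shifts of $T(a)T(b)$, $T(b)T(a)$ and $\mb$.
In particular, $T(2i-1)T(2i)\cong\Cone(u_i)$.
\item[(C3)] $T(a+1)$ is left adjoint to $T(a)$.
\end{enumerate}

\begin{thm}\label{thm ferm}
Let $Q$ be any boson.
Each $T(2i)T(2i-1)$ is a direct summand of an extension of $\mb$ by $Q$.
Moreover, $\cl_0\subset\ch(Q)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm class}, $Q=Q_W$ for some $W\in\Gr$.
Since $v_i\ne0$ by (P1), the space $W'=W+\K x^i$ contains $W$ with codimension one.
So (\ref{eq ses}) gives an exact sequence
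$$0\ra Q\ra Q_{W'}\ra\mb\ra0.$$
The map $E\ra(\K((x))/W')\ot\mb$ vanishes on the direct factor $E_i$.
Thus $E_i$ is a direct summand of its kernel $Q_{W'}$.
Together with Proposition \ref{prop ET}, this proves the first assertion.

By Lemma \ref{lem adj} we can take left adjoints, and we get $0\ra\mb\ra Q_{W'}^\vee\ra P\ra0$.
So $E_i^\vee$ lies in $\ch(Q)$ as well.
It is $T(2i)T(2i+1)$ by (C3).

Next we show that $T(a)T(b)\in\ch(Q)$ for $a$ even and $b$ odd, by induction on $|a-b|$.
The case $|a-b|=1$ is done.
Let $a>b+1$.
By (C2), there is an exact triangle whose vertices are shifts of
$$T(a)T(b),\qquad T(a)T(a-1)T(a-2)T(b),\qquad T(a)T(a-2)T(a-1)T(b).$$
The second word is the product of $T(a)T(a-1)$ and $T(a-2)T(b)$.
By (C1), the third is a shift of their product in the opposite order.
Both lie in $\ch(Q)$ by induction, and hence so does the first.
For $a<b-1$, use $T(a)T(a+1)$ and $T(a+2)T(b)$ in the same way.

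Finally we use induction on the length of a neutral word.
By (C1) and (C2), exchanging two adjacent letters changes a word only by a shift and by a cone with a shorter neutral word.
So we can reorder any neutral word into a product of words $T(a)T(b)$ with $a$ even and $b$ odd.
\end{proof}

\subsection{A pencil of morphisms}
From now on $Q=Q_W$ is Tian's bimodule, with $W=e^{-x}\K[x^{-1}]$ as in Corollary \ref{cor tian}.
The space $xW$ contains $W$ with codimension one.
Let $Q'=Q_{xW}$ and $U'=\K((x))/xW$.
There is an exact sequence
\begin{equation}\label{eq iota}
0\ra Q\xrightarrow{\ \iota\ }Q'\ra\mb\ra0,
\end{equation}
so that $Q'$ and $Q'^\vee$ lie in $\ch$.

Let $\vartheta$ act on $\K((x))$ by $x\frac{d}{dx}$, and on the factor $E_i$ of $E$ by the scalar $i$.
The map $u$ commutes with $\vartheta$, and $\vartheta W\subset xW$.
So $\vartheta$ restricts to a morphism $\vartheta:Q\ra Q'$.

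\begin{thm}\label{thm pencil}
Let $z\in\K$.
The cone of $\vartheta-z\iota:Q\ra Q'$ is isomorphic to $\mb$ if $z\notin\Z$.
It is isomorphic to $T(2i)T(2i-1)\oplus T(2i-1)T(2i)$ if $z=i\in\Z$.
\end{thm}
\begin{proof}
Multiplication by $e^x$ identifies $U$ with $x\K[[x]]$, and $U'$ with $x^2\K[[x]]$.
The map $\vartheta-z:U\ra U'$ becomes
$$\sum_{j\ge1}c_jx^j\mapsto\sum_{j\ge2}\big((j-z)c_j-c_{j-1}\big)x^j.$$
It is onto and has a one dimensional kernel.
Indeed, the equations for the $c_j$ can be solved recursively with one free coefficient, which is $c_z$ if $z$ is an integer $\ge2$, and is $c_1$ otherwise.

By (\ref{eq ses}), the cone is isomorphic to the complex
$$E\longrightarrow E\oplus(U\ot\mb)\longrightarrow U'\ot\mb$$
in degrees $-1,0,1$.
Its components $E\ra E$ and $U\ra U'$ are $\pm(\vartheta-z)$.
We cancel the two copies of $E_j$ for all $j\ne z$.
Then we cancel $U'$ against a complement of the kernel in $U$.
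If $z\notin\Z$, what remains is $\mb$.
If $z=i$, the kernel is spanned by $v_i$, and what remains is
$$E_i\xrightarrow{\ (0,\,u_i)\ }E_i\oplus\mb.$$
This complex is $E_i\oplus\Cone(u_i)$.
Now apply Proposition \ref{prop ET} and (C2).
\end{proof}

\subsection{The Grothendieck ring}
Let $H$ be the integral Heisenberg algebra.
Tian constructed an injective homomorphism $\gamma:H\ra K_0(\ch)$, and conjectured that it is an isomorphism \cite[Section 3.1]{T2}.

\begin{thm}\label{thm K0}
The classes $[E_i]\in K_0(\ch)$ are not in the image of $\gamma$.
The group $K_0(\ch)$ has uncountable rank.
\end{thm}
\begin{proof}
We have $E_i\in\ch$ by Theorem \ref{thm ferm}, and $E_iE_i\cong E_i$ by Lemma \ref{lem E}.
The idempotent $[E_i]$ acts on $K_0(\cb)$ by neither $0$ nor $1$.
The ring $H$ embeds in a Weyl algebra over $\mathbb{Q}$, so it has no such idempotent.
This proves the first assertion.

\vspace{.1cm}
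\n{\bf Step 1: An object with many summands.}
The pencil defines two complexes of sheaves of bimodules on $\mathbb{P}^1$,
$$\cL=\big(Q\ot\co(-1)\xrightarrow{\ \vartheta-z\iota\ }Q'\ot\co\big),\qquad
\cL^\vee=\big(Q'^\vee\ot\co\longrightarrow P\ot\co(1)\big),$$
in degrees $-1,0$ and $0,1$, respectively.
The counits of the adjunctions define a chain map $\cL^\vee\cL\ra\mb\ot\co$.
Let $\cy$ be its cone.
Each term of $\cy$ is a finite sum of sheaves $M\ot\co(m)$ with $M\in\ch$.
Since $\co(m)$ has finite dimensional cohomology, $Y=R\Gamma(\mathbb{P}^1,\cy)$ lies in $\ch$.

The fiber of $\cL$ at $z=\infty$ is the cone of $\iota$.
It maps quasi-isomorphically to $\mb$ by (\ref{eq iota}).
All terms of (\ref{eq iota}) are projective on both sides.
So the counit is a quasi-isomorphism at $\infty$, and the fiber of $\cy$ there is acyclic.
Each $e_\nu\cy e_\mu$ is a bounded complex of vector bundles of finite rank.
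Its cohomology sheaves vanish near $\infty$, so they have finite support.
Therefore the natural map
$$Y\ra\prod_{z}\cy_z$$
to the product of the stalks at the closed points is an isomorphism in $D(F^e)$.
For every subset $I\subset\Z$, the object $Y_I=\prod_{z\in I}\cy_z$ is a direct summand of $Y$.
Hence it lies in $\ch$.

\vspace{.1cm}
\n{\bf Step 2: The classes of the summands.}
For each $i\in\Z$, choose an arrow $\nu_i\ra\mu_i$ with label $i$.
Define a homomorphism $\psi:K_0(\ch)\ra\Z^\Z$ by letting $\psi[M](i)$ be the coefficient of $[V_{\nu_i}]$ in $[MV_{\mu_i}]$.
This coefficient is the Euler characteristic of the derived tensor product of $MV_{\mu_i}$ with the simple right module at $\nu_i$.

We compute this tensor product for $\cy V_{\mu_i}$, whose terms are projective.
It amounts to taking the multiplicity spaces of $V_{\nu_i}$.
We have
$$Q'V_\mu\cong V_\mu\oplus QV_\mu,\qquad Q'^\vee V_\lm\cong V_\lm\oplus PV_\lm,$$
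and $P$ adds a box.
So $V_{\nu_i}$ occurs once in $Q'^\vee QV_{\mu_i}$, once in $Q'^\vee Q'V_{\mu_i}$, and in no other term.
Both copies come from the factor $E_iV_{\mu_i}=V_{\nu_i}$ of $EV_{\mu_i}$, on which $\vartheta$ acts by $i$.
Up to sign and shift, the tensor product is therefore
$$\co(-1)\xrightarrow{\ i-z\ }\co.$$
Its cohomology is the skyscraper sheaf of length one at $z=i$.

It follows that $\psi[Y_I]$ is the indicator function of $I$, up to an overall sign.
So the image of $\psi$ is an uncountable torsion-free group, and it has uncountable rank.
\end{proof}

\begin{rmk}
The extra classes come from direct summands.
The subcategory generated under cones and tensor products by Tian's objects $P^{(n)}$ and $Q^{(n)}$ has Grothendieck ring $H$, since their classes generate it and $\gamma$ is injective.
Its Karoubi envelope is $\ch$.
We do not know a complete description of $K_0(\ch)$.
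\end{rmk}

\end{document}
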